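\documentclass[]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Short proofs for an integral operator on $H^\infty$]
{Short proofs of two theorems on an integral operator acting on $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For $g$ analytic on the unit disk, put $T_gf(z)=\int_0^z f(t)g'(t)\,dt$.
Anderson, Jovovic and Smith proved that $T_g$ is unbounded on $H^\infty$ when $g$ is
an interpolating Blaschke product with positive zeros, and that the symbols for which
$T_g$ is compact on $H^\infty$ form a proper subset of the disk algebra.
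We derive each theorem from a single calculus identity. The same identities extend the
first theorem to zeros in a Stolz angle, and give an elementary proof of the known
extension of the second to weakly compact operators.
\end{abstract}

\maketitle

\section{Introduction}

Write $\D$ for the open unit disk, $H^\infty$ for the space of bounded analytic
functions on $\D$ with the supremum norm, and $A$ for the disk algebra, the closed
subspace of functions that extend continuously to $\overline{\D}$. An analytic
function $g$ on $\D$ is the symbol of the operator
$$
T_gf(z)=\int_0^z f(t)g'(t)\,dt,\qquad z\in\D.
$$
Following \cite{AJS}, we let $T[H^\infty]$ and $T_o[H^\infty]$ be the sets of symbols
for which $T_g$ is, respectively, bounded and compact on $H^\infty$. Both lie in
$H^\infty$, because $T_g1=g-g(0)$.

The bounded operators $T_g$ on $H^p$, $1\le p<\infty$, were identified by Pommerenke
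\cite{Pom} for $p=2$ and by Aleman and Siskakis \cite{AS} in general. The case
$p=\infty$ was taken up by Anderson, Jovovic and Smith \cite{AJS}. They observed that
$T[H^\infty]$ contains the class BRV of functions of bounded radial variation, and
asked whether the two sets coincide. Smith, Stolyarov and Volberg \cite{SSV} showed
that they do for univalent symbols, but not in general. Compactness for univalent
symbols was characterized in \cite{ELPSW}.

Two theorems are established in \cite{AJS}, one on boundedness and one on compactness.
The first \cite[Theorem 2.10]{AJS} excludes from $T[H^\infty]$ the interpolating
Blaschke products $B$ with zeros in $(0,1)$. The only proof we know is the original
one. It locates the critical points of $B$ by the Riemann--Hurwitz formula, shows that
they are again an interpolating sequence, and uses lower bounds both for $|B'|$ and for
the Blaschke product formed from them. The second \cite[Theorem 3.5]{AJS} is the
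inclusion $T_o[H^\infty]\subsetneqq A$. Its proof compares $g$ with its rotations,
applies $T_h$ to $h$ for the differences $h$, and invokes a theorem on moduli of
continuity. Properness comes from a Riemann map onto a spiral domain. Contreras,
Pel\'aez, Pommerenke and R\"atty\"a \cite[Theorem 1.4]{CPPR} later obtained $g\in A$
from weak compactness alone, using theorems of Bourgain and of Lef\`evre on operators
defined on $H^\infty$.

In this paper both theorems are proved in full by shorter and more elementary
arguments. For the first, we test $T_g$ on an average of the increments of $g$ along a
radius (Lemma \ref{square}). This shows that $(1-r^2)g'(r)\to0$ for every
$g\in T[H^\infty]$ (Proposition \ref{decay}), and the theorem is then immediate
(Theorem \ref{blaschke}), as is a version for Stolz angles (Corollary \ref{stolz}).
For the second, we test $T_g$ on $z^n$. One integration by parts gives
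$\dist(g,A)\le\|T_g(z^n)\|_\infty$ (Lemma \ref{monomial}), which yields the inclusion,
and an explicit symbol shows that it is proper (Theorem \ref{compact}). The same
formula proves the result of \cite{CPPR} (Proposition \ref{weak}). Apart from basic
complex and functional analysis, we quote only Carleson's condition \eqref{carleson}
for interpolating sequences. The last section records a problem.

\section{$T[H^\infty]$}

We work in the strip $\Sigma=\{s:|\im s|<\pi/4\}$. The map $z=\tanh s$ takes $\Sigma$
conformally onto $\D$, and $[0,\infty)$ onto $[0,1)$. For $f,g\in H^\infty$ write
$F=f\circ\tanh$ and $G=g\circ\tanh$. Then
\begin{equation}\label{strip}
G'(s)=(1-z^2)g'(z),\qquad
T_gf(\tanh X)=\int_0^X F(x)G'(x)\,dx,\quad X>0,
\end{equation}
and every bounded analytic function on $\Sigma$ occurs as $F$.

The test functions in \cite{AJS} and \cite{SSV} are built to make the integrand in
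\eqref{strip} positive, or nearly so; a strip coordinate is also used in \cite{SSV}.
We keep that idea, but require positivity only up to the derivative of a bounded
function. The test function can then be written down directly.

\begin{lem}\label{square}
If $g\in T[H^\infty]$ and $h>0$, then
$$
\int_0^\infty|G(x+h)-G(x)|^2\,dx<\infty .
$$
\end{lem}

\begin{proof}
For $s\in\Sigma$ and $x\in\R$, put
$$
F(s)=\int_0^h\overline{G(\bar s+t)-G(\bar s)}\,dt,\qquad
E(x)=\int_x^{x+h}|G(t)-G(x)|^2\,dt .
$$
Both functions are bounded because $G$ is, and $F$ is analytic. Thus
$F=f\circ\tanh$ with $f\in H^\infty$. Differentiating $E$ gives
$$
|G(x+h)-G(x)|^2=E'(x)+2\re\bigl(F(x)G'(x)\bigr).
$$
By \eqref{strip}, the integral of the right side over $[0,X]$ is
$E(X)-E(0)+2\re T_gf(\tanh X)$, which is bounded in $X$.
\end{proof}

\begin{prop}\label{decay}
If $g\in T[H^\infty]$, then $(1-r^2)g'(r)\to0$ as $r\to1^-$.
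\end{prop}

\begin{proof}
Otherwise there are $\delta>0$ and $x_k\to+\infty$ with $|G'(x_k)|\ge\delta$. By
Cauchy's estimate, $G''$ is bounded on $\R$. So there is $h>0$, independent of $k$,
such that $|G'-G'(x_k)|\le\delta/2$ on $[x_k,x_k+2h]$. Then
$$
|G(x+h)-G(x)|=\left|\int_x^{x+h}G'(t)\,dt\right|\ge\frac{h\delta}{2},
\qquad x_k\le x\le x_k+h,
$$
and the integral in Lemma \ref{square} diverges.
\end{proof}

An infinite Blaschke product $B$ with zeros $\{a_k\}$ is called \emph{interpolating}
when $\{a_k\}$ is an interpolating sequence for $H^\infty$. By Carleson's theorem
\cite[Chapter VII]{Gar}, this holds exactly when
\begin{equation}\label{carleson}
\inf_k\,(1-|a_k|^2)|B'(a_k)|
=\inf_k\prod_{j\ne k}\left|\frac{a_k-a_j}{1-\overline{a_j}a_k}\right|>0 .
\end{equation}

\begin{thm}\label{blaschke}
No interpolating Blaschke product whose zeros lie in $(0,1)$ belongs to $T[H^\infty]$.
\end{thm}

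\begin{proof}
The zeros tend to $1$, so \eqref{carleson} is incompatible with
Proposition \ref{decay}.
\end{proof}

The zeros need not be real. Since $\mathrm{BRV}\subseteq T[H^\infty]$, the next
statement also contains \cite[Proposition 2.7]{AJS}, which excludes from BRV the
interpolating Blaschke products with all zeros in a Stolz angle.

\begin{cor}\label{stolz}
If $g\in T[H^\infty]$, then $(1-|z|^2)g'(z)$ has nontangential limit $0$ at every
point of $\partial\D$. In particular, an interpolating Blaschke product with
infinitely many zeros in one Stolz angle is not in $T[H^\infty]$.
\end{cor}

\begin{proof}
The set $T[H^\infty]$ is invariant under rotations, so it is enough to consider the
point $1$. The translates $G'(\cdot+x)$, $x>0$, form a normal family on $\Sigma$. Any
limit of them as $x\to+\infty$ vanishes on $\R$ by Proposition \ref{decay}, and hence
vanishes identically. Thus $G'(s)\to0$ as $\re s\to+\infty$ in any substrip
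$|\im s|\le c<\pi/4$. Since $e^{2s}=(1+z)/(1-z)$, this is nontangential approach of
$z$ to $1$. Finally, $(1-|z|^2)|g'(z)|\le|G'(s)|$ by \eqref{strip}. The second
assertion follows from \eqref{carleson}.
\end{proof}

\section{$T_o[H^\infty]$}

Let $g\in H^\infty$, and put $p_n(z)=z^n$ for $n\ge1$. Integration by parts gives
\begin{equation}\label{parts}
T_gp_n=p_ng-u_n,\qquad\text{where}\quad u_n(z)=n\int_0^z t^{n-1}g(t)\,dt .
\end{equation}
Here $u_n\in A$, because $u_n'$ is bounded. This observation appears in the proof of
\cite[Proposition 3.7]{AJS}, where it is applied to symbols already known to be in $A$.
Dividing \eqref{parts} by $z^n$ turns it into a test for membership in $A$.

\begin{lem}\label{monomial}
If $g\in H^\infty$, then $\dist(g,A)\le\|T_gp_n\|_\infty$ for every $n\ge1$.
\end{lem}

\begin{proof}
The function $u_n$ vanishes to order at least $n$ at the origin, so $u_n/p_n\in A$.
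Multiplication by $p_n$ is an isometry of $H^\infty$, and therefore
$\|g-u_n/p_n\|_\infty=\|T_gp_n\|_\infty$.
\end{proof}

\begin{thm}\label{compact}
$T_o[H^\infty]\subsetneqq A$. Indeed, $A$ contains a symbol for which $T_g$ is not
even bounded on $H^\infty$.
\end{thm}

\begin{proof}
Let $T_g$ be compact. The functions $T_gp_n(z)=\int_0^z t^ng'(t)\,dt$ lie in a compact
subset of $H^\infty$ and tend to $0$ at each point of $\D$, so they tend to $0$ in
norm. By Lemma \ref{monomial}, $g\in A$.

For the example, take
$$
L(z)=1+\log\frac{2}{1-z},\qquad g=\frac{e^{iL}}{L},\qquad f=e^{-iL}.
$$
On $\D$ we have $\re L>1$ and $|\im L|<\pi/2$, so $e^{iL}$ and $f$ are bounded. Also
$L$ is continuous on $\overline{\D}\setminus\{1\}$ and $|L(z)|\to\infty$ as $z\to1$.
Hence $g\in A$, with $g(1)=0$. But
$$
fg'=\Bigl(\frac{i}{L}-\frac1{L^2}\Bigr)L'=\Bigl(i\log L+\frac1L\Bigr)',
$$
so $T_gf$ is unbounded near $1$.
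\end{proof}

The example is modeled on the spiral in \cite[Proposition 2.14]{AJS}. The symbol there
is univalent. The theorem does not require this, and giving it up lets us replace the
Riemann map by a formula.

Formula \eqref{parts} also gives \cite[Theorem 1.4]{CPPR} directly.

\begin{prop}\label{weak}
If $T_g$ is weakly compact on $H^\infty$, then $g\in A$.
\end{prop}

\begin{proof}
The functions $T_gp_n$ lie in a weakly compact set, and point evaluations show that
$0$ is their only weak cluster point. So $T_gp_n\to0$ weakly.

Suppose that $g\notin A$. Then $g$ is bounded but not uniformly continuous, so there
are sequences $\{z_k\}$ and $\{w_k\}$ in $\D$, with a common limit
$\zeta\in\partial\D$, such that $g(z_k)-g(w_k)\to c\ne0$. Let $\mathrm{LIM}$ be a
Hahn--Banach extension of the limit functional to $\ell^\infty$, and set
$\Lambda f=\mathrm{LIM}\,(f(z_k)-f(w_k))$. This bounded functional on $H^\infty$
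vanishes on $A$. By \eqref{parts},
$$
\Lambda(T_gp_n)=\Lambda(p_ng)=\zeta^nc ,
$$
which does not tend to $0$. This is a contradiction.
\end{proof}

\section{Problems}

By Corollary \ref{stolz}, an interpolating Blaschke product in $T[H^\infty]$ has only
finitely many zeros in each Stolz angle. In the other direction, it is noted in
\cite[\S2]{AJS} that the uniformly Frostman Blaschke products are in $T[H^\infty]$.
This suggests the following variant of \cite[Problem 4.3]{AJS}, which we do not settle.

\begin{prob}
Which interpolating sequences are the zero sets of Blaschke products in $T[H^\infty]$?
\end{prob}

\end{document}
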